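\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\frat}{Frat}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\ssl}{SL}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\pgl}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{How large can a minimal invariable generating set be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, let $m(G)$ and $m_I(G)$ be the largest sizes of a minimal generating set and of a minimal invariable generating set. Garzoni and Lucchini proved that these numbers agree for soluble groups, and asked whether $m_I(G)\le m(G)$ always holds. We show that it does not, and that $m_I(G)$ is bounded on the groups with $m(G)=k$ if and only if $k\le 4$. We also give negative answers to their other three questions, on direct products, on Tarski's theorem and on the invariable Frattini.
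\end{abstract}
\maketitle

\section{Introduction}

Invariable generation goes back to Dixon \cite{dixon}, who met it in the computation of Galois groups, where elements are known only up to conjugacy. Elements $g_1,\dots,g_t$ \emph{invariably generate} a finite group $G$ if $\gen{g_1^{x_1},\dots,g_t^{x_t}}=G$ for all $x_1,\dots,x_t\in G$. Much of the general theory, starting with \cite{KLS}, looks for small sets with this property. We are interested in the other extreme. Call a generating set, or an invariable generating set, \emph{minimal} if it loses its property when any element is removed, and let $m(G)$ and $m_I(G)$ be the largest sizes of minimal sets of the two kinds.

A good deal is known about $m(G)$. It was determined for symmetric groups in \cite{whi} and estimated for $\psl(2,q)$ in \cite{WS}. Lucchini \cite{min,min2} related it to the chief factors of $G$, and Harper \cite{harper}, proving a conjecture from \cite{LMSp}, bounded it in terms of the numbers of generators of the Sylow subgroups.

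The invariant $m_I(G)$ was introduced by Garzoni and Lucchini \cite{GL}. They proved that $m_I(G)=m(G)$ if $G$ is soluble, showed that in general $m(G)-m_I(G)$ may be arbitrarily large, and asked whether $m_I(G)\le m(G)$ for every finite group \cite[Question 1]{GL}. Later Garzoni and Gill \cite{GG} confirmed the inequality for all symmetric groups. To our knowledge, neither a counterexample nor a general bound for $m_I(G)$ in terms of $m(G)$ has been found.

Our main result, Theorem \ref{main}, says exactly when such a bound exists:
\[
\sup\{m_I(G)\mid m(G)=k\}<\infty\quad\text{if and only if}\quad k\le 4 .
\]

The source of the phenomenon is easy to describe. For a nonabelian simple group $S$, a wreath product $S\wr H$ has a maximal subgroup of diagonal type for every minimal block system of $H$. In order to be conjugate into such a subgroup, an element may need one of its cycle products to have a root in $S$. This obstruction can be arranged to affect a single block system, so that each system calls for its own invariable generator. For ordinary generation, instead, what matters is the number of \emph{independent} block systems (see \cite{min2}), and this can be very small.

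The paper is arranged as follows. Section \ref{prelim} collects what we need on maximal subgroups and wreath products. In Section \ref{example} we construct $\{2,3,5\}$-groups with $m(G)\le5$ and $m_I(G)$ arbitrarily large. Section \ref{four} shows that $m_I(G)$ is bounded when $m(G)\le 4$; here we rely on the Classification of Finite Simple Groups. We also see there that a group $3^7\rtimes\pgl(2,7)$ has $m_I(G)>m(G)=4$. We do not decide whether $m_I(G)>m(G)$ can happen when $m(G)=3$.

The last three sections settle the remaining numbered questions of \cite{GL}. In Section \ref{products} we prove that $m_I(A\times B)-m_I(A)-m_I(B)$ is unbounded. In Section \ref{tarski} we show that the sizes of the minimal invariable generating sets of a group can have arbitrarily long gaps, so that Tarski's irredundant basis theorem has no invariable analogue. Finally, in Section \ref{frattini} we exhibit an element which is superfluous in every invariable generating set, although some maximal subgroup contains no conjugate of it.

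\section{Preliminaries}\label{prelim}

Groups are finite, apart from the algebraic groups in the proof of Lemma \ref{frames}. For $M\le G$ we put $\widetilde M=\bigcup_{g\in G}M^g$, and we say that $g$ \emph{avoids} $M$ if $g\notin\widetilde M$. Thus a set invariably generates $G$ precisely when every maximal subgroup is avoided by one of its elements. If $N\trianglelefteq G$ and $MN=G$, then $\widetilde M=\bigcup_{n\in N}M^n$.

\begin{lemma}[{\cite{min}; for (iii) see \cite{AK}}]\label{known}
Let $N\trianglelefteq G$.
\begin{itemize}
\item[(i)] $m(G/N)\le m(G)$. If $N$ is abelian, minimal normal and complemented, then $m(G)=m(G/N)+1$.
\item[(ii)] A chief series of $G$ has at most $m(G)$ non-Frattini factors, and exactly $m(G)$ if $G$ is soluble.
\item[(iii)] If $m(G)\le2$, then $G$ is soluble.
\end{itemize}
\end{lemma}

Let $r$ be a prime and $V$ an irreducible $\F_rH$-module. The maximal subgroups of $V\rtimes H$ not containing $V$ are the complements $\{h\gamma(h)\mid h\in H\}$, with $\gamma$ a cocycle. Their conjugacy classes form the vector space $H^1(H,V)$ over $\End_H(V)$. For $g\in V\rtimes H$, let $\mathcal A(g)\subseteq H^1(H,V)$ be the set of classes that $g$ does not avoid.

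\begin{lemma}\label{affine}
Let $g=hv$, with $h\in H$ and $v\in V$.
\begin{itemize}
\item[(i)] $\mathcal A(g)$ is empty or an affine subspace of $H^1(H,V)$.
\item[(ii)] If $r\nmid |h|$, then $\mathcal A(g)$ is empty or the whole space, and $\mathcal A(h)$ is the whole space.
\item[(iii)] If $\gen h$ is a Sylow $r$-subgroup of $H$, then $\mathcal A(h\gamma(h))=\{[\gamma]\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $[\gamma]\in\mathcal A(g)$ if and only if $\gamma(h)\equiv v$ modulo $[V,h]$. So $\mathcal A(g)$ is empty or a fibre of the restriction map $H^1(H,V)\to H^1(\gen h,V)$. This map is zero in (ii) and injective in (iii).
\end{proof}

If $r$ divides $|H|$, the trivial $\F_rH$-module is not projective, and so $H^1(H,V)\ne0$ for some irreducible $V$.

Now let $N=\prod_{\alpha\in\Omega}S_\alpha$ be a nonabelian minimal normal subgroup of $G$, with simple factors $S_\alpha$, and put $H=G/N$. Both $G$ and $H$ act transitively on $\Omega$, and subscripts will denote stabilisers. Fix $\omega\in\Omega$ and identify $S=S_\omega$ with its group of inner automorphisms. Conjugation gives a homomorphism $\phi\colon G_\omega\to\aut S$, whose restriction to $N$ is the projection onto $S$. We write $X=\phi(G_\omega)$, and $\chi\colon H_\omega\to\out S$ for the induced map. The next lemma is part of the theory of Aschbacher--Scott \cite{AS} and Kov\'acs \cite{kov}. We include a proof to fix the notation.

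\begin{lemma}\label{maximal}
A maximal subgroup $M$ of $G$ with $MN=G$ is of one of the following types.
\begin{itemize}
\item[(P)] $X_M=\phi(M_\omega)$ is a maximal subgroup of $X$ not containing $S$, and $M\cap N$ is the direct product of the $M$-conjugates of $X_M\cap S$. The $X$-class of $X_M$ determines the $G$-class of $M$.
\item[(D)] $M\cap N$ is a direct product of full diagonal subgroups, one for each block of an invariant partition of $\Omega$. If $\Lambda$ is the block containing $\omega$, then $H_\omega$ is a maximal subgroup of $K=H_\Lambda$. There is a homomorphism $\psi\colon M_\Lambda\to\aut S$, agreeing with $\phi$ on $M_\omega$, such that
\begin{equation}\label{psi}
\phi(n^x)=\phi(n)^{\psi(x)}\qquad(n\in M\cap N,\ x\in M_\Lambda).
\end{equation}
It induces an extension $\bar\psi\colon K\to\out S$ of $\chi$, and $(K,\bar\psi)$ determines the $G$-class of $M$. If $L\le M$ and $LN=G$, then $L$, $K$ and $\psi|_{L_\Lambda}$ determine $M$ itself.
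\item[(C)] $M\cap N=1$ and $\phi(M_\omega)=X$. In this case $H$ is not soluble.
\end{itemize}
\end{lemma}

\begin{proof}
Put $X_M=\phi(M_\omega)$, so that $X_MS=X$. Suppose that $X_M\le X_0<X$, and let $R$ be the product of the $M$-conjugates of $X_0\cap S$. Then $\phi((MR)_\omega)=X_0$, so $MR\ne G$. Hence $R\le M$, $X_0=X_M$ and $M\cap N=R$, as in (P).

If $X_M=X$, then $\phi(M\cap N)$ is normal in $X$, so it is $1$ or $S$. The first case is (C). In the second $M\cap N$ is a proper subdirect subgroup of $N$, hence a product of full diagonal subgroups over a nontrivial invariant partition. The product of its projections onto the blocks of a finer invariant partition is normalised by $M$. Therefore the partition is minimal, that is, $H_\omega$ is maximal in $K$. The action of $M_\Lambda$ on the diagonal subgroup supported on $\Lambda$ defines $\psi$. This diagonal subgroup is cut out in $\prod_{\alpha\in\Lambda}S_\alpha$ by the equations \eqref{psi}, where $x$ runs over representatives of the cosets $xM_\omega$. The representatives may be taken in $L$. Since $M$ is generated by $L$ and this diagonal subgroup, the last assertion in (D) follows.

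Finally let $M'$ have the same data as $M$. In type (P), $X_M\cap S$ and $X_{M'}\cap S$ are conjugate in $S$, and they are nontrivial by \cite{AS}. In type (D), the equations of the two diagonal subgroups on $\Lambda$ differ only by inner automorphisms, so these subgroups are conjugate in $N$. Every coset of $N$ meets both $M$ and $M'$, so the same holds at every point, respectively block. Hence $M\cap N$ and $M'\cap N$ are conjugate, and so are their normalisers $M$ and $M'$.
\end{proof}

Our examples are wreath products, possibly twisted by an outer automorphism. Let $S$ be nonabelian simple and $S\le X\le\aut S$, with $|X:S|\le2$. Let $H$ be a group with a central subgroup $Z$, and let $\zeta\colon X\to Z$ be an epimorphism with kernel $S$. Let $\Delta$ be a transitive right $H$-set on which $Z$ acts freely, and put $\Omega=\Delta/Z$. Up to isomorphism there is a unique free left $X$-set $E$ with a surjection $E\to\Delta$, $e\mapsto[e]$, whose fibres are the $S$-orbits and which satisfies $[xe]=[e]\zeta(x)$. Define
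\[
W(\Delta)=\{(\sigma,h)\in\operatorname{Sym}(E)\times H\mid (xe)\sigma=x(e\sigma),\ [e\sigma]=[e]h\ \text{ for all }x,e\}.
\]
Given $h$, the permutation $\sigma$ may be prescribed freely on representatives of the $X$-orbits, subject to $[e\sigma]=[e]h$. So $W(\Delta)$ maps onto $H$, and the kernel is a minimal normal subgroup $N\cong S^\Omega$. Fix $e_0\in E$ and put $\delta_0=[e_0]$, $\omega=\delta_0Z$. The map $\phi$ is then given by $e_0g=\phi(g)e_0$. Its image is $X$, and $\ker\chi=H_{\delta_0}$. When $X=S$ we simply have $W(\Delta)=S\wr_\Delta H$.

Let $g\in W(\Delta)$ lie over $h\in H$. For $\delta\in\Delta$ let $\ell(\delta)$ be the length of the $h$-cycle through $\delta Z$ in $\Omega$. If $[e]=\delta$, then $eg^{\ell(\delta)}=xe$ for some $x\in X$. The $S$-class of $x$ depends only on $\delta$, and we call it the \emph{cycle product} $c_g(\delta)$. The function $c=c_g$ satisfies
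\[
c(\delta h)=c(\delta),\qquad c(\delta\zeta(y))=y\,c(\delta)\,y^{-1},\qquad \delta h^{\ell(\delta)}=\delta\zeta(x)
\]
for $y\in X$ and $x\in c(\delta)$. A function from $\Delta$ to the set of $S$-classes of $X$ with these three properties will be called \emph{$h$-admissible}. For ordinary wreath products, part (i) below is essentially the classical description of conjugacy classes \cite[Section 4.2]{JK}.

\begin{lemma}\label{cycles}
Let $h\in H$.
\begin{itemize}
\item[(i)] The map $g\mapsto c_g$ induces a bijection from the $N$-classes of elements over $h$ to the $h$-admissible functions.
\item[(ii)] Let $\pi\colon\Delta\to\Delta'$ be a map of transitive $H$-sets on which $Z$ acts freely. Then $W(\Delta')$ embeds in $W(\Delta)$ as a supplement $D$ to $N$. An element $g$ over $h$ lies in $\widetilde D$ if and only if there is an $h$-admissible function $c'$ on $\Delta'$ such that, for all $\delta\in\Delta$,
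\[
c_g(\delta)=\{x^{\ell(\delta)/\ell(\pi\delta)}\mid x\in c'(\pi\delta)\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may treat one $h$-cycle of $\Omega$ at a time. Fix $\delta$ above it and put $\ell=\ell(\delta)$. Above this cycle an admissible function $c$ is determined by $c(\delta)$. Choose $x\in c(\delta)$ and points $f_i\in E$ with $[f_i]=\delta h^i$, for $0\le i<\ell$. The rules $f_ig=f_{i+1}$ for $i<\ell-1$ and $f_{\ell-1}g=xf_0$ give an element with $c_g=c$. Conversely, if $c_g=c_{g'}$, choose $e,e'$ over $\delta$ with $eg^\ell=xe$ and $e'(g')^\ell=xe'$. Then $eg^i\mapsto e'(g')^i$ defines an element of $N$ conjugating $g$ to $g'$.

(ii) If $E'$ is the $X$-set attached to $\Delta'$, we may take $E=\{(\delta,e')\mid\pi\delta=[e']\}$, with $x(\delta,e')=(\delta\zeta(x),xe')$. The group $W(\Delta')$ acts on $E$ componentwise, and this is the embedding. If $e'g^{\ell(\pi\delta)}=xe'$, then $(\delta,e')g^{\ell(\delta)}=x^{\ell(\delta)/\ell(\pi\delta)}(\delta,e')$. Now apply (i) to $\Delta$ and to $\Delta'$.
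\end{proof}

\section{An example: $m(G)\le5$ and $m_I(G)$ arbitrarily large}\label{example}

In this section $S=\alt(6)$ and $X=M_{10}$. The elements of $X\setminus S$ will be called \emph{outer}. Lucchini and Spiga \cite[Section 4.1]{LS} used an outer automorphism, in $M_{10}$ among other groups, to rule out subgroups of type (D) altogether. Here we allow many such subgroups, and we use it to force any two of them to have a small intersection.

\begin{lemma}\label{M10}
The following hold.
\begin{itemize}
\item[(i)] The orders of the outer elements are $4$ and $8$, and $C_X(b)=\gen b$ for every outer $b$. The centraliser in $X$ of an involution is a Sylow $2$-subgroup. The group $S$ has one class of elements of order $4$ and no element of order $8$.
\item[(ii)] No proper subgroup of $X$ has elements of both orders $3$ and $8$.
\item[(iii)] If three maximal subgroups of $X$ share an outer element, then one of them contains the intersection of the other two.
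\end{itemize}
\end{lemma}

\begin{proof}
The group $X$ is sharply $3$-transitive on ten points. Its maximal subgroups are $S$, the point stabilisers $3^2{:}Q_8$, the groups $5{:}4$ and the Sylow $2$-subgroups. For this and for (i) see \cite{atlas}; part (ii) follows.

For (iii), let an outer element $b$ lie in three distinct maximal subgroups. By (i), $b$ lies in only one Sylow $2$-subgroup $T$, the centraliser of the involution of $\gen b$. So $|b|=4$. If one of the three subgroups is $5{:}4$, it meets each of the others in $\gen b$. Otherwise, as $b$ fixes at most two points, they are $T$ and two point stabilisers. The latter two intersect in a group of order $8$ containing $b$, which must lie in $T$.
\end{proof}

We now build the top group. Let $a\ge0$ and set
\[
q=2^{3^a},\qquad F=\F_{q^2},\qquad V=\F_{q^6}.
\]
Let $Q=\gen\lambda$ be the subgroup of order $3^{a+2}$ of $V^\times$, and let $Q_0=\gen{\lambda^3}$. The order of $2$ modulo $3^j$ is $2\cdot3^{j-1}$, so $\F_2[Q]=V$ and $\F_2[Q_0]=F$. Thus $Q$ is irreducible on $V$, while the $Q_0$-invariant subgroups of $V$ are its $F$-subspaces. The form
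\[
(v\,|\,w)=\tr_{V/F}(vw^{q^3})
\]
on the $3$-dimensional $F$-space $V$ is Hermitian and nondegenerate. It is $Q$-invariant, because $|Q|$ divides $q^3+1$. Its nonzero totally isotropic subspaces have dimension $1$, and they form a set $\mathcal U$ of size $q^3+1$. The orbits of $Q$ on $\mathcal U$ have length $3$.

Take $\theta\in F^\times$ of order $3$, and let $P=V\times\F_2$ with the multiplication
\[
(v,s)(w,t)=\bigl(v+w,\ s+t+\tr_{V/\F_2}(\theta vw^{q^3})\bigr).
\]
Since $\theta+\theta^{q^3}=1$, the commutator of $(v,s)$ and $(w,t)$ is $(0,\tr_{F/\F_2}(v\,|\,w))$. So $P$ is extraspecial, with centre $Z=\gen z$, say. The group $Q$ acts on $P$ by multiplying the first coordinate. We define
\[
H=P\rtimes Q,\qquad\Delta=Q_0\backslash H,\qquad G=W(\Delta),
\]
with $\delta_0$ the trivial coset. Then $H_\omega=Z\times Q_0$ and $\ker\chi=Q_0$. Moreover $Z\le\frat(H)$ and $H/Z=V\rtimes Q$, so $m(H)=2$ by Lemma \ref{known}.

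The preimage in $P$ of an $F$-subspace $U$ of $V$ is abelian exactly when $U$ is totally isotropic. For $U\in\mathcal U$, coprime action splits this preimage as $Z\times U^\circ$, where $U^\circ=[U^\circ,Q_0]\cong U$. Put
\[
\mathcal J=\{Q\}\cup\{U^\circ Q_0\mid U\in\mathcal U\}.
\]
Each member of $\mathcal J$ is generated by $3$-elements, properly contains $Q_0$, and does not contain $z$.

\begin{lemma}\label{top}
The following hold.
\begin{itemize}
\item[(i)] If $H_\omega<K\le H$ and $\bar\psi\colon K\to\out S$ extends $\chi$, then $K=Z\times J$ and $\ker\bar\psi=J$ for some $J\in\mathcal J$.
\item[(ii)] If $J,J'\in\mathcal J$ are distinct, then $z\in\gen{J,J'}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $\out S$ is abelian and $\chi(z)\ne1$, we have $z\notin K'$. So $K\cap P$ is abelian, and its image $U$ in $V$ is zero or belongs to $\mathcal U$. If $U=0$, then $K/Z$ is cyclic and centralises $Q_0$, which forces $K=Z\times Q$. Otherwise $U$ is not $Q$-invariant, so $K\le PQ_0$ and $K=Z\times U^\circ Q_0$. In both cases $\bar\psi$ is trivial on $J$, because $\out S$ is a $2$-group.

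(ii) The group $\gen{J,J'}$ contains $U_1^\circ$ and $U_2^\circ$ for two distinct $U_1,U_2\in\mathcal U$. As $U_1+U_2$ is not totally isotropic, $[U_1^\circ,U_2^\circ]=Z$.
\end{proof}

Hence a maximal subgroup $M$ of $G$ of type (D) determines a member $J$ of $\mathcal J$. The corresponding map $\psi$ sends the elements of $M$ over $J$ into $S$, and those over $zJ$ to outer elements. There are no subgroups of type (C).

\begin{prop}\label{upper}
$m(G)\le5$.
\end{prop}

\begin{proof}
Let $Y$ be a minimal generating set of $G$. We start as in \cite{whi}. Choose $Y_0\subseteq Y$ with $|Y_0|\le m(H)=2$ such that $L=\gen{Y_0}$ supplements $N$, and put $Y_1=Y\setminus Y_0$. For $y\in Y_1$ choose $n_y\in N\cap yL$ and a maximal subgroup $M_y$ containing $Y\setminus\{y\}$. Then $L\le M_y$, and $n_y\in M_{y'}$ if and only if $y\ne y'$. We must show that $|Y_1|\le3$.

Let $A=\phi(L_\omega)$. Since $AS=X$, it contains an outer element $b$. The group $R_y=\phi(\gen{n_y^l\mid l\in L})$ is a nontrivial $A$-invariant subgroup of $S$. From $G=L\gen{n_y^l\mid y\in Y_1,\ l\in L}$ we get
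\begin{equation}\label{allX}
X=A\gen{R_y\mid y\in Y_1}.
\end{equation}
If $M\ge L$ has type (P), then $A\le X_M$, and $n_y\in M$ if and only if $R_y\le X_M$. So by Lemma \ref{M10}(iii) at most two of the $M_y$ have type (P).

\emph{We claim that if $M\ne M'$ have type \textup{(D)} and contain $L$, then $C=\phi(M\cap M'\cap N)$ is a cyclic $2$-group.} Let $J,\psi$ and $J',\psi'$ be attached to $M$ and $M'$.

Suppose first that $J=J'$. Take a $3$-element $j\in J\setminus Q_0$ and an element $l\in L$ over $zj$. Then $\psi(l)$ and $\psi'(l)$ are outer, so $\psi(l^8)=\psi'(l^8)=1$. Now $l^8\notin L_\omega$, and $L_\omega$ is maximal in $L_\Lambda$. Hence $\psi$ and $\psi'$ agree on $L_\Lambda=\gen{L_\omega,l^8}$, and Lemma \ref{maximal} gives the contradiction $M=M'$.

So $J\ne J'$. Consider the subgroup
\[
\Gamma=\{(l,x)\in L\times X\mid\phi(n^l)=\phi(n)^x\text{ for all }n\in M\cap M'\cap N\}.
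\]
By \eqref{psi}, for each $l\in L$ over $J\cup J'$ there is $x\in S$ with $(l,x)\in\Gamma$. By Lemma \ref{top}(ii) there is therefore a pair $(l,x)\in\Gamma$ with $l$ over $z$ and $x\in S$. But $l\in L_\omega$, so $(l,\phi(l))\in\Gamma$ as well, and $\phi(l)$ is outer. Thus the outer element $\phi(l)x^{-1}$ centralises $C$, and the claim follows from Lemma \ref{M10}(i).

If $n_y$ lies in two such subgroups $M$ and $M'$, then $R_y\le C$ has a unique involution. This is centralised by $A$, so it is the involution $t$ of $\gen b$, and $AR_y\le C_X(t)$. If three of the $M_y$ had type (D), this would apply to every $y\in Y_1$, against \eqref{allX}. So at most two have type (D).

It remains to exclude that two of the $M_y$, say $M$ and $M'$, have type (D), while two others, $M_y$ and $M_{y'}$, have type (P). In that case $R_y$ and $R_{y'}$ lie in the cyclic $2$-group $C$, and we may assume $R_y\le R_{y'}$. Then $n_{y'}\in M_y$ implies $n_y\in M_y$, which is false.
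\end{proof}

\begin{prop}\label{lower}
$m_I(G)\ge(q^3+1)/3$.
\end{prop}

\begin{proof}
For $U\in\mathcal U$ let $\Delta_U=U^\circ Q_0\backslash H$. Let $D_U$ be the proper subgroup of $G$ obtained from the natural map $\pi\colon\Delta\to\Delta_U$. We use Lemma \ref{cycles} to define some elements of $G$ by their cycle products, and to decide whether they lie in $\widetilde{D_U}$.

\begin{enumerate}
\item Let $g_1$ lie over $\lambda$ and have trivial cycle products. As $\lambda$ has odd order, the trivial function is admissible on $\Delta$ and on each $\Delta_U$. So $g_1$ lies in every $\widetilde{D_U}$.

\item Let $g_2$ lie over $z$ and have as constant cycle product a class of elements of order $8$. All cycle lengths are $1$, and the $S$-class of an outer element is an $X$-class. So this constant is admissible on $\Delta$ and on each $\Delta_U$, and $g_2$ lies in every $\widetilde{D_U}$.

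\item Let $h\in Q_0$ have order $3$, let $\mathcal C$ be a class of elements of order $3$ of $S$, and let $b$ be outer. Let $g_3$ lie over $h$, with cycle product $\mathcal C$ at $\delta_0$, $\mathcal C^b$ at $\delta_0z$, and trivial elsewhere. Define $c'$ on $\Delta_U$ in the same way, using $\pi\delta_0$. The other points in the fibres through $\delta_0$ and $\delta_0z$ are $\delta_0u$ and $\delta_0zu$, with $1\ne u\in U^\circ$. They have $\ell=3$, because $C_V(h)=0$. So $c'$ shows that $g_3\in\widetilde{D_U}$.

\item For $U\in\mathcal U$ choose an involution $u\in U^\circ$. It has no fixed points on $\Omega$, so there is an element $g_U$ over $u$ whose cycle product is constantly the class of elements of order $4$ of $S$. If $U'$ is not in the $Q$-orbit of $U$, then no conjugate of $u$ lies in $Z(U')^\circ Q_0$, so $u$ has no fixed points on $\Delta_{U'}/Z$ either. The same constant function then shows that $g_U\in\widetilde{D_{U'}}$.
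\end{enumerate}

We show that $Y=\{g_1,g_2,g_3\}\cup\{g_U\mid U\in\mathcal U\}$ invariably generates $G$. Suppose that $Y\subseteq\widetilde M$ for a maximal subgroup $M$. Any conjugate of $\lambda$ and any element of $P\setminus Z$ generate $H$, so $MN=G$. The elements of $Y$ were specified only up to $N$-conjugacy, so we may assume $Y\subseteq M$. Since $\phi(g_2)$ and $\phi(g_3)$ have orders $8$ and $3$, the subgroup $M$ is not of type (P). It therefore has type (D), with data $J$ and $\psi$.

If $J=Q$, then $g_1\in M_\Lambda$ and $g_1g_3g_1^{-1}\in M_\omega$, and $\phi(g_1g_3g_1^{-1})=\psi(g_1)\phi(g_3)\psi(g_1)^{-1}$ has order $3$. But this element belongs to $c_{g_3}(\delta_0\lambda)=\{1\}$. If $J=U^\circ Q_0$, then $\psi(g_U)\in S$, and $\psi(g_U)^2=\phi(g_U^2)$ has order $4$. But $S$ has no element of order $8$. In both cases we have a contradiction.

So $Y$ contains a minimal invariable generating set. Some element of this set avoids $D_U$, and it can only be $g_{U'}$ with $U'$ in the $Q$-orbit of $U$. There are $(q^3+1)/3$ orbits.
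\end{proof}

\section{Estimating $m_I(G)$ when $m(G)\le4$}\label{four}

To see that $5$ cannot be lowered we need lower bounds for $m(G)$. A \emph{frame} of length $e\ge2$ in a nonabelian simple group $S$ is a tuple of subgroups $(R_1,\dots,R_e)$ such that:
\begin{itemize}
\item the $R_i$ generate $S$, but no $e-1$ of them do;
\item $R_1\cap\dots\cap R_e\ne1$;
\item every automorphism of $S$ maps the tuple to an $S$-conjugate of itself.
\end{itemize}
The following lemma is a variant of the estimates for $m(G)-m(G/N)$ in \cite{min2}.

\begin{lemma}\label{gain}
Let $N\cong S^\Omega$ be a nonabelian minimal normal subgroup of $G$, and suppose that $S$ has a frame of length $e$. Then $m(G)\ge m(G/N)+e$. If $N$ has a maximal supplement of type \textup{(D)}, then $m(G)\ge m(G/N)+e+1$.
\end{lemma}

\begin{proof}
Let $M$ be of type (D) and $D=M\cap N$. Identify $N$ with $S^\Omega$ so that $D$ consists of the functions constant on blocks. Put $D_i=D\cap R_i^\Omega$. Since $D$ is a direct power of $S$, every automorphism of $D$ maps $(D_1,\dots,D_e)$ to a $D$-conjugate. By the Frattini argument $L=\bigcap_iN_M(D_i)$ satisfies $LD=M$. Moreover $L$ normalises $R_i^\Omega$, which is the product of the projections of $D_i$.

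Lift a minimal generating set of $G/N$ of size $m(G/N)$ to $Y_0\subseteq L$, and choose $u\in(\bigcap_iR_i)^\Omega\setminus D$. Then $\gen{Y_0,D_1,\dots,D_e}=M$ and $\gen{M,u}=G$. Take $Y_1\subseteq\{u\}\cup\bigcup_iD_i$ minimal such that $Y_0\cup Y_1$ generates $G$. Then $Y_0\cup Y_1$ is a minimal generating set, and $u\in Y_1$. If $|Y_1\setminus\{u\}|<e$, then $Y_1\subseteq R^\Omega$, where $R$ is generated by some $e-1$ of the $R_i$. So $R^\Omega$ is normal in $G$, which is absurd since $1<R<S$. This proves the second assertion. For the first, take $M=G$ and $D=N$, and omit $u$.
\end{proof}

By rank we mean untwisted Lie rank, and $\nu(f)$ is the number of distinct prime divisors of $f$. The use of parabolic and subfield subgroups below is modelled on \cite{WS} and \cite[Proposition 3.2]{harper}.

\begin{lemma}\label{frames}
Let $S$ be a nonabelian simple group.
\begin{itemize}
\item[(i)] $S$ has a frame.
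\item[(ii)] If all frames of $S$ have length at most $4$ then, with finitely many exceptions, $S$ is of Lie type over a field of order $s^f$, $s$ prime, with both the rank and $\nu(f)$ bounded by an absolute constant.
\item[(iii)] Let $S$ be of Lie type of rank $\rho$ over $\F_q$, where $q=q_0^p$, $q_0\ge4$ and $p>\max(3,\rho+1)$ is prime. Then $S$ has a frame of length $3$.
\end{itemize}
\end{lemma}

\begin{proof}
If $S=\alt(n)$ with $n\ne6$, the subgroups $\alt(\{1,2,3,i\})$, $4\le i\le n$, form a frame of length $n-3$. If $S$ is sporadic or the Tits group, then $|\out S|\le2$ and $\aut S$ has at least two classes of maximal subgroups of odd index \cite{atlas}. The intersections with $S$ of two maximal overgroups of a Sylow $2$-subgroup of $\aut S$ form a frame.

Now let $S$ be of Lie type over $\F_q$; we refer to \cite[Chapter 2]{GLS} for its structure. We regard $\psl(3,2)$, $\alt(6)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\psl(2,7)$, $\psl(2,9)$, $\mathrm{PSU}(3,3)$ and $\psl(2,8)$. Let $I_1,\dots,I_k$ be the orbits of $\aut S$ on the simple roots of the $BN$-pair. If $k\ge2$, the standard parabolic subgroups whose Levi factors have these sets of simple roots form a frame of length $k$. Note that $k$ tends to infinity with the rank. If $k=1$, then $S$ has $BN$-rank $1$ or is one of $\psl(3,q)$, $\mathrm{Sp}(4,2^f)$, $G_2(3^f)$. With our conventions its Cartan subgroup is nontrivial, and two opposite Borel subgroups form a frame. This proves (i) and bounds the rank in (ii).

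Write $q=q_0^j$, where all prime divisors of $j$ exceed $\max(3,\rho+1)$. There are a simple adjoint algebraic group $\mathbf G$ and a standard Steinberg endomorphism $\sigma$ such that $S=S_j$, where $S_i=O^{s'}(\mathbf G_{\sigma^i})$. For $i\mid j$, let $B_i^\pm$ and $T_i$ be the intersections of $S_i$ with the standard opposite Borel subgroups and maximal torus $\mathbf T$ of $\mathbf G$. We need two observations.

First, $\aut S$ is the product of $S$ and a group normalising all the $S_i$, $B_i^\pm$ and $T_i$. The standard field and graph automorphisms normalise them, and so does $\mathbf T_\sigma$. It therefore suffices to see that $\mathbf G_\sigma/S_1\to\mathbf G_{\sigma^j}/S$ is onto. These quotients are the coinvariants of $\sigma$ and $\sigma^j$ on the centre $\mathbf Z$ of the simply connected cover, and the map is induced by $1+\sigma+\dots+\sigma^{j-1}$. It is bijective because $j$ is coprime to $|\mathbf Z|\,|\aut\mathbf Z|$.

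Second, let $U$ be the root subgroup of $S$ for a simple root of the $BN$-pair or its negative. Then $U/U'$ is the additive group of $\F_{q^c}$ for some $c\le3$, and $U\cap S_1\not\le U'$. For $1<i\mid j$, the group $T_i$ acts on $U/U'$ by scalars which generate the subfield $\F_{q_0^{ic}}$. Hence a subgroup containing $S_1$ and some of the $T_i$, with indices whose least common multiple is $j$, contains every such $U$ and equals $S$.

If $i_1,\dots,i_w$ are the maximal prime powers dividing $j$, and $w\ge2$, it follows that $(S_{i_1},\dots,S_{i_w})$ is a frame. Taking $j$ as large as possible, we obtain the bound on $\nu(f)$ in (ii). For (iii) take $j=p$. Then $(B_1^+,B_1^-,T_p)$ is a frame: any two members lie in one of $S_1$, $B_p^+$, $B_p^-$, and all three contain $T_1$, which is nontrivial as $q_0\ge4$.
\end{proof}

We also use two known facts on a simple group $S$ of Lie type of rank $\rho$ over a field of order $s^f$.
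\begin{itemize}
\item[(F1)] For an irreducible $S$-module $W$ over any algebraically closed field, $\dim H^1(S,W)$ is bounded in terms of $\rho$ \cite{CPS,GT,PS}.
\item[(F2)] If $S\le X\le\aut S$, the number of classes of maximal subgroups of $X$ not containing $S$ is bounded in terms of $\rho$ and $\nu(f)$. Indeed, subfield subgroups aside, it is bounded in terms of $\rho$ by the proof of \cite[Theorem 1.3]{LMS} (see also \cite[Section 7]{FG}). The subfield subgroups form at most $(\rho+1)(\nu(f)+2)$ classes \cite[Section 2.4]{harper}.
\end{itemize}

\begin{prop}\label{bounded}
There is an absolute constant $c$ such that $m_I(G)\le c$ whenever $m(G)\le4$.
\end{prop}

\begin{proof}
In this proof ``bounded'' means bounded by an absolute constant. By Lemma \ref{gain}, applied to the quotients of $G$, every nonabelian composition factor of $G$ is as in Lemma \ref{frames}(ii).

Let $Y$ be a minimal invariable generating set. As in \cite[Lemma 4.2]{GL}, choose maximal subgroups $M_y$, for $y\in Y$, such that $y\in\widetilde{M_{y'}}$ if and only if $y\ne y'$. They are pairwise nonconjugate. Fix a chief series $(N_i)$ of $G$. For each $y$ there is an $i$ with $N_i\le M_y$ and $M_yN_{i+1}=G$, and by Lemma \ref{known} at most four values of $i$ occur. Passing to $G/N_i$, it is enough to bound the number of $M_y$ supplementing a given minimal normal subgroup $N$. Put $H=G/N$.

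Suppose that $N$ is abelian. We may assume $G=N\rtimes H$. By Lemma \ref{affine}(i), the classes of the $M_y$ in question are affinely independent in $H^1(H,N)$. With dimensions taken over $\End_H(N)$, we have by \cite[(2.10)]{AG}
\[
\dim H^1(H,N)=d+\dim H^1(H/C_H(N),N),
\]
where $d\le m(H)$ counts the complemented factors isomorphic to $N$ in a chief series of $H$. By \cite[Lemma 5.2]{GKKL}, applied after extending scalars, the last summand is zero or at most $\dim H^1(S,W)$, for a nonabelian composition factor $S$ of $H$ and an irreducible $S$-module $W$. It is bounded by (F1).

Now let $N\cong S^\Omega$ be nonabelian. Lemmas \ref{gain} and \ref{frames}(i) give $m(H)\le2$, so $H$ is soluble and type (C) does not occur. The number of classes of type (P) is bounded by Lemma \ref{maximal} and (F2). We may therefore assume that type (D) occurs. Then $H\ne1$, and Lemma \ref{gain} shows that $m(H)=1$ and that $S$ has no frame of length $3$. Thus $H$ is a cyclic $p$-group for some prime $p$, and $H_\omega$ has a unique minimal overgroup $K=\gen k$. A class of type (D) is determined by the $p$-element $\bar\psi(k)\in\out S$, which is a $p$-th root of $\chi(k^p)$.

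We may assume that $S$ is of Lie type over $\F_q$, $q=s^f$. Then $\out S$ has a normal subgroup of bounded order with cyclic quotient of order $f$. So the number of these roots is bounded, unless $p$ divides $f$ and exceeds any constant we care to fix. Assume this, and write $q=q_0^p$. By Lemma \ref{frames}(iii) we have $q_0\le3$, and so $f=p$. Since $q\equiv q_0\pmod p$ and the rank is bounded, the order formulae show that $p\nmid|S|$. Also $\out S$ has a normal Sylow $p$-subgroup $O$, of order $p$, and $O$ contains all the elements $\bar\psi(k)$.

Let $g\in G$, with $p'$-part $n$ and $p$-part $g_p$. Then $n\in N$. For $h\in H$ let $\kappa(h)$ be the $S$-class of $\phi(n^x)$, where $x\in G$ is any element over $h$. We claim that, for $M$ of type (D),
\begin{equation}\label{coset}
g\in\widetilde M\iff\kappa(hk)=\kappa(h)^{\bar\psi(k)}\ \text{ for all }h\in H.
\end{equation}
Neither side changes if we conjugate $g$ by an element of $N$, so the forward implication follows from \eqref{psi}.

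Conversely, assume the right-hand side. Let $n'\in D=M\cap N$ agree with $n$ at one point of each block. The functions $\kappa$ attached to $n$ and $n'$ satisfy the same recursion and agree somewhere on each coset of $K$, so they are equal. Hence $n$ and $n'$ are conjugate in $N$, and we may assume $n\in D$. Choose $x\in M\cap gN$. The elements $n^x$ and $n=n^g$ of $D$ are conjugate in $N$, hence in $D$. So we may take $x\in C_M(n)$. The $p$-parts $x_p$ and $g_p$ then lie in the same coset of the $p'$-group $C_N(n)$. By Sylow's theorem in $C_N(n)\gen{g_p}$ they are conjugate under $C_N(n)$. Therefore $g=ng_p$ is conjugate to $nx_p\in M$, and \eqref{coset} is proved.

The set of $\tau\in O$ with $\kappa(hk)=\kappa(h)^\tau$ for all $h$ is empty or a coset of a subgroup of $O$. So if $g$ lies in $\widetilde M$ for two classes of type (D), then it does so for all of them. It follows that at most two of the $M_y$ have type (D).
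\end{proof}

Together with the previous section, this gives the main result.

\begin{thm}\label{main}
Let $k$ be a positive integer. Then $m_I(G)$ is bounded on the finite groups $G$ with $m(G)=k$ if and only if $k\le4$. In particular, no function of $m(G)$ is an upper bound for $m_I(G)$.
\end{thm}

\begin{proof}
For $k\le4$ this is Proposition \ref{bounded}. For $k\ge5$ take $G$ as in Section \ref{example}. By Proposition \ref{upper} we may form $G^*=G\times C_2^{k-m(G)}$. Then $m(G^*)=k$ by Lemma \ref{known}. Since $m_I(A\times B)\ge m_I(A)+m_I(B)$ for all $A$ and $B$ \cite[Section 3]{GL}, Proposition \ref{lower} gives $m_I(G^*)\ge(q^3+1)/3$.
\end{proof}

The inequality $m_I(G)\le m(G)$ itself breaks down even earlier.

\begin{prop}
Let $H=\pgl(2,7)$ and let $V$ be an irreducible $\F_3H$-module with $H^1(H,V)\ne0$, for instance the $7$-dimensional summand of the permutation module on the projective line. Then $G=V\rtimes H$ has $m(G)=4$ and $m_I(G)\ge5$.
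\end{prop}

\begin{proof}
We have $m(H)=3$, as recorded in \cite[Section 4.1]{LS}. Here is a quick check. The maximal subgroups other than $\psl(2,7)$ are $7{:}6$, $D_{12}$ and $D_{16}$, and any two distinct ones have abelian intersection. Given a minimal generating set $Y$, choose maximal subgroups $M_y\supseteq Y\setminus\{y\}$, and $y_0\in Y$ such that $M_y\neq\psl(2,7)$ for $y\ne y_0$. If $|Y|\ge4$, then $y_0$ commutes with all of $Y$, which is impossible. Thus $m(H)=3$ and $m(G)=4$ by Lemma \ref{known}.

Choose in $H$ involutions $a\notin\psl(2,7)$ and $b\in\psl(2,7)$, an element $c$ of order $7$ and an element $h$ of order $3$. Let $0\ne[\gamma]\in H^1(H,V)$. The elements $a,b,c$ invariably generate $H$, so by Lemma \ref{affine}(iii) the five elements $a$, $b$, $c$, $h$, $h\gamma(h)$ invariably generate $G$. If we omit one of them, the other four can be conjugated into, respectively, $V\psl(2,7)$, $V(7{:}6)$, $VD_{12}$, the complement defined by $\gamma$, and $H$. For the fourth case we use Lemma \ref{affine}(ii).
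\end{proof}

Groups with $m(G)\le2$ are soluble, so they satisfy $m_I(G)=m(G)$ by \cite{GL}. One value is left.

\begin{question}
Does $m(G)=3$ imply $m_I(G)\le3$?
\end{question}

\section{Direct products}\label{products}

The function $m$ is additive on direct products \cite{min2}, and \cite[Question 2]{GL} asks whether $m_I$ is additive too.

Let $p$ be a prime with $p\equiv13\pmod{40}$, $p\equiv1\pmod{7\cdot11}$ and $p\equiv-1\pmod{13\cdot17}$. By Dirichlet's theorem there are infinitely many such primes. The maximal subgroups of $S=\psl(2,p)$ are, up to conjugacy, a Borel subgroup $M_1$, the dihedral groups $M_2=D_{p+1}$ and $D_{p-1}$, and $\alt(4)$ \cite[Chapter 3, Section 6]{suzuki}. Each of the last two is contained in $\widetilde{M_1}$ or in $\widetilde{M_2}$. So a subset invariably generates $S$ as soon as it has an element avoiding $M_1$ and one avoiding $M_2$.

For $r\in\{7,11,13,17\}$ choose an irreducible $\F_rS$-module $V_r$ and $0\ne[\gamma_r]\in H^1(S,V_r)$. As $S$ is perfect, $V_r$ is nontrivial. A Sylow $r$-subgroup $\gen{h_r}$ of $S$ is cyclic, so $H^1(S,V_r)$ has dimension $1$ over $\End_S(V_r)$, by the theory of Brauer trees \cite[Chapter V]{alperin}. Put
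\[
A_p=(V_7\times V_{13})\rtimes S,\qquad B_p=(V_{11}\times V_{17})\rtimes S.
\]

\begin{prop}\label{nine}
$m_I(A_p)\le4$, $m_I(B_p)\le4$ and $m_I(A_p\times B_p)\ge9$.
\end{prop}

\begin{proof}
A maximal subgroup of $A_p$ is the preimage of a maximal subgroup of $S$, or of a complement in $V_7\rtimes S$ or in $V_{13}\rtimes S$. Let $Y$ invariably generate $A_p$. We claim that two elements of $Y$ suffice to avoid $M_2$ and all complements to $V_7$. This is clear if one element avoids all these complements. Otherwise, by Lemma \ref{affine}(i), there are $y,y'\in Y$ for which $\mathcal A(y)$ and $\mathcal A(y')$ are distinct points of the line $H^1(S,V_7)$. By Lemma \ref{affine}(ii) the image of $y$ in $S$ has order divisible by $7$, so it also avoids $M_2$. In the same way two elements suffice for $M_1$ and the complements to $V_{13}$. Hence $m_I(A_p)\le4$, and likewise $m_I(B_p)\le4$.

Write $A_p\times B_p=(\prod_rV_r)\rtimes(S\times S)$, and let $t\in S$ be an involution. Consider the nine elements
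\[
x_r=(h_r,h_r),\qquad x_r'=x_r\gamma_r(h_r)\qquad(r=7,11,13,17),\qquad\text{and}\qquad(t,1).
\]
The only simple quotient of $A_p$, or of $B_p$, is $S$. So a maximal subgroup of the product comes from one of the factors, or is the preimage of a diagonal subgroup of $S\times S$. The diagonal subgroups are avoided by $(t,1)$, and the maximal subgroups of either copy of $S$ by $x_7$ or $x_{13}$. By Lemma \ref{affine}(iii), each complement to $V_r$ is avoided by $x_r$ or $x_r'$. So the nine elements generate invariably.

None of them is redundant. Only $(t,1)$ avoids the preimage of $\{(s,s)\mid s\in S\}$. By Lemma \ref{affine}(ii), only $x_r$ avoids the class $[\gamma_r]$ of complements to $V_r$, and only $x_r'$ avoids the class $0$.
\end{proof}

\begin{thm}
For every $j\ge1$ there are finite groups $A$ and $B$ such that $m_I(A\times B)\ge m_I(A)+m_I(B)+j$.
\end{thm}

\begin{proof}
Let $A=\prod A_p$ and $B=\prod B_p$, over $j$ distinct primes $p$ as above. Different groups $A_p$ have no common simple quotient, so every maximal subgroup of $A$ comes from one factor. Hence $m_I(A)\le4j$, and similarly $m_I(B)\le4j$. On the other hand $m_I(A\times B)\ge\sum m_I(A_p\times B_p)\ge9j$.
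\end{proof}

\section{The Tarski irredundant basis theorem}\label{tarski}

By a theorem of Tarski, the sizes of the minimal generating sets of a finite group form an interval. Garzoni and Lucchini proved the invariable analogue for soluble groups, and asked whether it holds in general \cite[Question 3]{GL}.

\begin{thm}
Let $p\ge13$ be prime and let $G=\psl(2,p)\wr(C_p\times C_p)$ be the regular wreath product. Then $G$ has a minimal invariable generating set of size at most $11$ and one of size at least $p+1$, but none of size $k$ with $12\le k\le p$.
\end{thm}

\begin{proof}
Here $S=X=\psl(2,p)$ and $\Delta=\Omega=H=C_p\times C_p$. The group $S$ has at most seven classes of maximal subgroups \cite[Chapter 3, Section 6]{suzuki}, so $G$ has at most seven classes of type (P). It has none of type (C). For each of the $p+1$ subgroups $K<H$ of order $p$, let $D_K=W(K\backslash H)\le G$. Then $D_K\cap N$ is a product of diagonal subgroups over a minimal block system, so $D_K$ is maximal of type (D). Since $|\out S|=2$, the map $\bar\psi$ is always trivial, and the $D_K$ represent all classes of this type.

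Let $g$ lie over $h$. By Lemma \ref{cycles}(ii), if $g\in\widetilde{D_K}$ then $c_g$ is constant on the cosets of $K$. So if $c_g$ is not constant, $g$ avoids all the $D_K$ with at most one exception. If $c_g$ is constant, the same lemma gives $g\in\widetilde{D_K}$ for all $K\ne\gen h$.

Now let $Y$ be a minimal invariable generating set. Suppose that $c_y$ is nonconstant for some $y\in Y$. Then two elements of $Y$ suffice to avoid all the $D_K$, two suffice for the maximal subgroups containing $N$, and seven for type (P). So $|Y|\le11$. If instead all the $c_y$ are constant, each $D_K$ requires its own element, and $|Y|\ge p+1$.

Both cases occur. An element of $N$ with exactly one nontrivial coordinate avoids all the $D_K$, so it lies in an invariable generating set of size at most $10$. On the other hand, the elements with constant cycle product invariably generate $G$. They map onto $H$, and those in $N$ take all values under $\phi$, which deals with type (P). Finally, an element over a generator of $K$ with constant cycle product of order $p$ avoids $D_K$, because an element of order $p$ is not a $p$-th power in $S$.
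\end{proof}

\section{The invariable Frattini}\label{frattini}

Among the sets $\widetilde M$, with $M$ maximal in $G$, consider those that are maximal under inclusion. Their intersection is denoted by $\frat_I(G)$ in \cite{GL}, where it is shown to consist of the elements that are superfluous in every invariable generating set. Question 4 of \cite{GL} asks whether $\frat_I(G)$ is the intersection of \emph{all} the $\widetilde M$, as is the case for soluble groups. Subgroups of type (C) provide a counterexample.

\begin{thm}
Let $H=\ssl(2,4^7)$ act on the set $\Omega$ of cosets of $S=\ssl(2,4)$, and let $G=S\wr_\Omega H$. Then $\frat_I(G)\not\subseteq\widetilde M$ for some maximal subgroup $M$ of $G$.
\end{thm}

\begin{proof}
We first check that type (C) occurs. In the definition of $G=W(\Omega)$ we may take $E=H$, with $S$ acting by left multiplication. Right multiplication then embeds $H$ in $G$ as a complement to $N$ with $\phi(H_\omega)=S$. A maximal subgroup containing it is not of type (P). If it had type (D), then $K=H$, since $S$ is maximal in $H$. So $\psi$ would restrict to a nontrivial homomorphism $H\to\aut S$, which is absurd.

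The elements of $N$ all of whose coordinates are involutions form a single $N$-class; let $x$ be one of them. Then $x\in\widetilde M$ if $M$ contains $N$ or has type (D). The same holds for type (P), as the maximal subgroups of $S\cong\alt(5)$ have even order. Clearly $x$ avoids the subgroups of type (C).

Let $D\cong S\times H$ be the proper subgroup of $G$ obtained by mapping $\Omega$ to a point. We will show that $\widetilde M\subseteq\widetilde D$ for every $M$ of type (C). The inclusion is strict, since $x\in\widetilde D$. Hence no such $\widetilde M$ is maximal under inclusion, and $x\in\frat_I(G)$, as required.

Identify $M$ with $H$, so that $\phi$ becomes an automorphism $\rho$ of $H_\omega=S$. Let $h\in M$. Its cycle product at $\omega y$ is the class of $\rho(yh^\ell y^{-1})$, where $\ell=\ell(\omega y)$. The order of $h$ is $2$ or divides one of
\[
4^7-1=3\cdot43\cdot127,\qquad4^7+1=5\cdot29\cdot113.
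\]
So the $\{2,3,5\}$-part $h_1$ of $h$ has order $1$, $2$, $3$ or $5$, and is conjugate in $H$ to some $s\in S$. As $yh^\ell y^{-1}\in S$, we have $h^\ell=h_1^\ell$. The elements $yh^\ell y^{-1}$ and $s^\ell$ of $S$ thus have the same order and trace, so they are conjugate in $S$. Therefore at every $\alpha\in\Omega$ the cycle product of $h$ is the class of $\rho(s)^{\ell(\alpha)}$, and $h\in\widetilde D$ by Lemma \ref{cycles}(ii).
\end{proof}

\end{document}
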